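\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}

\title{Global solutions to the conserved KPZ equation with conservative white noise}
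\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conserved KPZ equation of Sun, Guo and Grant on the one-dimensional torus and prove that it has martingale solutions for all times. The result goes beyond the known global theory in two respects: (1) the noise is the spatial derivative of space-time white noise, which makes the equation as singular as the KPZ equation, (2) the initial value may be a measure. Compactness is derived from the dissipation of an exponential entropy and from the conservation of mass. The entropy is evaluated after subtracting a paracontrolled corrector, whose coefficients are truncated at a height depending on the frequency.
\end{abstract}

\maketitle

\section{Introduction}

The conserved KPZ equation
\begin{equation}\label{cKPZ}
\partial_t h\,=\,-\,\partial_x^4h\,-\,\partial_x^2(\partial_xh)^2\,+\,\sigma\,\partial_x\xi
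\end{equation}
with space-time white noise $\xi$ models the height $h(t,x)$ of a driven interface whose volume is preserved by both the drift and the fluctuations. It was proposed by Sun, Guo and Grant \cite{SGG} as the analogue of the KPZ equation in the presence of a conservation law. We refer to \cite{CNWC} for a more recent discussion in the physics literature.

The mathematical literature treats \eqref{cKPZ} without noise, or with more regular noise, under the name surface growth model; see the survey \cite{BR15}. Global weak solutions of the deterministic equation were constructed in \cite{SW} in one dimension and in \cite{W} in dimensions up to three. Whether smooth solutions can blow up in one dimension is a long-standing question with close parallels to the three-dimensional Navier--Stokes equations \cite{BR09,OR}. If $\partial_x\xi$ is replaced by $\xi$, global martingale solutions in one dimension were obtained in \cite{BFR}. In that case the stochastic convolution is continuously differentiable in space. For the same noise in two dimensions, where the stochastic convolution just fails to be differentiable, local solutions were constructed in \cite{BR13}.

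With the conservative noise in \eqref{cKPZ}, the slope $\partial_xh$ has the regularity of spatial white noise, exactly as for the KPZ equation. The equation is subcritical, so that the methods of \cite{H13,H14,GIP,BCCH} are suited to constructing solutions up to a random time. They do not continue them beyond that time. For KPZ itself, global existence follows from the Cole--Hopf transform \cite{GP}, and generalized KPZ equations were recently treated through a blow-up criterion in the supremum norm \cite{SS}. Equation \eqref{cKPZ} has no maximum principle, and neither a linearizing transform nor an explicit invariant measure is known. To our knowledge, the existence of global solutions has remained open. The purpose of this article is to prove it.

Smooth periodic solutions of the deterministic equation conserve the mass $\int h\,dx$. They satisfy the energy identity
\begin{equation}\label{energy}
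\frac12\frac{d}{dt}\int h^2\,dx\,=\,-\int(\partial_x^2h)^2\,dx
\end{equation}
and the entropy identity
\begin{equation}\label{entropy}
\frac{d}{dt}\int e^h\,dx\,=\,-\int e^h\Bigl((\partial_x^2h)^2+\tfrac13(\partial_xh)^4\Bigr)dx,
\end{equation}
which goes back to \cite{SW}, see also \cite{BR09,W}. The theory in \cite{BFR} rests on \eqref{energy}. For \eqref{cKPZ}, the dissipation in \eqref{energy} stays infinite after subtracting the usual explicit stochastic objects. One must also subtract a term which depends on the solution, and this destroys the cancellation of the nonlinearity on which \eqref{energy} relies.

We follow instead the strategy which Dareiotis, Gess, Gnann and Sauerbrey \cite{DGGS} introduced for the stochastic thin-film equation. There the energy estimate is abandoned, since the noise interferes with it, and compactness is obtained by interpolating between the dissipation of an $\alpha$-entropy and the conserved mass. The dissipation in \eqref{entropy} has the same form as theirs: with $U=e^h$, it controls $\|\partial_x^2U^{1/2}\|_{L^2}^2+\|\partial_xU^{1/4}\|_{L^4}^4$. The quartic term has no counterpart in \eqref{energy}, and it is what allows us to absorb the singular noise.

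\subsection{Main result}
We work on $\TT=\RR/\ZZ$ and fix $\sigma\in\RR$. Other lengths of the torus and other non-zero coefficients of the nonlinearity are covered by rescaling. We write $\xi=\partial_tW$ with a cylindrical Wiener process $W$ on $L^2(\TT)$, and $P_{\le n}$ for the smooth Fourier cut-off at frequency $2^n$ defined in Subsection \ref{SS_notation}.

\begin{ass}\label{Ass_IV}
The initial value $h_0$ is a finite signed measure on $\TT$, and $h_0\le f_0\,dx$ for some $f_0\in L^1(\TT)$ with $e^{f_0}\in L^1(\TT)$.
\end{ass}

This includes all bounded functions. As in \cite{GJ}, we give a meaning to the nonlinearity by mollifying the solution.

\begin{defi}\label{Def_sol}
A global martingale solution to \eqref{cKPZ} is a filtered probability space satisfying the usual conditions, together with a cylindrical Wiener process $W$ and an adapted process $h$ with paths in $C([0,\infty);H^{-1}(\TT))$, such that for all trigonometric polynomials $\vp$ and all $t\ge0$
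\begin{equation}\label{weak}
\langle h(t)-h_0,\vp\rangle\,=\,-\int_0^t\langle h,\partial_x^4\vp\rangle\,ds\,-\,\lim_{n\to\infty}\int_0^t\bigl\langle(\partial_xP_{\le n}h)^2,\partial_x^2\vp\bigr\rangle\,ds\,-\,\sigma\langle W(t),\partial_x\vp\rangle .
\end{equation}
The existence of the limit, in probability, is part of the requirement.
\end{defi}

\begin{rem}
No counterterm appears in \eqref{weak}. The divergent part of $(\partial_xP_{\le n}h)^2$ is constant in space and is annihilated by $\partial_x^2\vp$.
\end{rem}

Let $h_{0,N}$ be the $N$-th Fej\'er mean of $h_0$. We approximate \eqref{cKPZ} by
\begin{equation}\label{approx}
dh_N=\bigl[-\partial_x^4h_N-\partial_x^2(\partial_xh_N)^2+\eps_N\partial_x(\partial_xh_N)^5\bigr]dt+\sigma\,\partial_xP_{\le N}\,dW,\qquad h_N(0)=h_{0,N}.
\end{equation}
The term with $\eps_N>0$ only serves to make $h_N$ globally smooth in space.

\begin{thm}\label{Thm_main}
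Under Assumption \ref{Ass_IV}, equation \eqref{cKPZ} has a global martingale solution. More precisely, there are numbers $\bar\eps_N>0$ such that, for any choice of $\eps_N\in(0,\bar\eps_N]$, the laws of $(h_N,W)$ are tight on $C([0,\infty);H^{-1}(\TT))^2$, and every limit point is the law of a global martingale solution $(h,W)$. Almost surely, the following holds for all $T<\infty$.
\begin{enumerate}[label=(\roman*)]
\item\label{It1} We have $\langle h(t),1\rangle=\langle h_0,1\rangle$ for all $t\ge0$.
\item\label{It2} With $z(t)=\sigma\int_0^te^{-(t-s)\partial_x^4}\partial_x\,dW(s)$, we have $h-z\in L^2(0,T;H^{9/10}(\TT))$.
\item\label{It3} The $h(t)$, $t\le T$, are measures of uniformly bounded total variation, and
\[
\operatorname*{ess\,sup}_{t\le T}\int_\TT e^{h(t)}\,dx<\infty .
\]
\end{enumerate}
\end{thm}

\subsection{Outline of the proof}
After subtracting three explicit stochastic objects from $h_N$, the remainder $u$ solves
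\[
\partial_tu+\partial_x^4u\,=\,-\partial_x^2\bigl(u_x^2+2Yu_x+\zeta\bigr)
\]
up to the regularizing term. Here $Y$ has regularity slightly below $-\frac12$, so that its dyadic block $Y_i$ has size about $2^{i/2}$. We look for a bounded corrector $y$ such that $v=u-y$ solves the deterministic equation up to an error $\partial_x^2\rho$, with $\int e^v\rho^2$ small compared to the entropy dissipation of $v$.

The usual paracontrolled ansatz would let $y$ absorb $\sum_iY_iv_x$. Then $y$ is as large as $v_x$, which is fatal in an exponential weight. We replace $v_x$ in the $i$-th term by a smoothed version truncated at a height $M$. The quartic dissipation bounds the resulting error by $M^{-1}$ in the weighted norm. Hence $M$ slightly larger than $2^{i/2}$ is sufficient, and the corrector becomes bounded independently of the solution.

At this height the derivative of the corrector just fails to be bounded. We therefore split $y=y_1+y_2$. The part $y_2$ belongs to a much lower truncation and solves a linear singular equation, for which we prove uniform bounds in Subsection \ref{SS_linear}. The part $y_1$ is explicit and local in space, so that it can be estimated in the weighted norm. This gives the entropy estimate in Subsection \ref{SS_entropy}.

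The entropy carries no information where $u$ is very negative. Combined with the conservation of mass, however, it bounds $u$ in $L^\infty_tL^1_x$. Interpolating with this bound, we close an estimate on $\iint(1+|u|)u_x^2$ in Subsection \ref{SS_spatial}. Then $u_x^2$ is uniformly integrable, and we can pass to the limit.

\subsection{Discussion of the result}
All estimates on $u$ are pathwise, and the noise strength is arbitrary. Theorem \ref{Thm_main} is an existence result of Leray type. We do not prove uniqueness, absence of singularities or moment bounds, and we do not compare our solutions with local solutions given by regularity structures.

Besides the strategy of \cite{DGGS} and the entropy of \cite{SW}, we use the paracontrolled ansatz of \cite{GIP} and the expansion of KPZ-type equations from \cite{H13,GP}. Splitting a noise at a threshold which depends on the position or on the solution is an idea from \cite{GH,HR}. What we add is the pointwise truncation of the paracontrolled coefficient, together with the weighted approximation Lemma \ref{Lem_weighted}, which makes the ansatz compatible with an entropy.

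\subsection{Notation}\label{SS_notation}
We write $\partial=\partial_x$, $f_x=\partial f$ and $\cL=\partial_t+\partial^4$, and we fix
\[
\delta=10^{-3},\qquad\kappa=\tfrac12+\delta=0.501 .
\]
The spectrum of $f$ is the set of $k\in\ZZ$ for which the coefficient of $e^{2\pi ikx}$ is non-zero. Let $\chi\colon\RR\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j\ge0$, $P_{\le j}$ is the multiplier with symbol $\chi(2^{-j}k)$. We set $P_{\le j}=0$ for $j<0$, $P_j=P_{\le j}-P_{\le j-1}$ and $P_{>j}=1-P_{\le j}$. Thus, for $j\geq1$, the spectrum of $P_jf$ lies in $\{2^{j-1}\le|k|\le2^{j+1}\}$.

For a time interval $I=[t_0,T]$, which will be clear from the context, we write
\[
\|f\|_p=\|f\|_{L^p(I\times\TT)},\qquad\|f\|_{s,p}=\sup_{j\ge0}2^{sj}\|P_jf\|_p .
\]
We use Bernstein's inequalities without comment. If $f$ has spatial mean zero and $\cL f=-\partial^2F$ on $I$, then
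\begin{equation}\label{maxreg}
\|P_jf\|_p\,\lesssim\,2^{-4j/p}\|P_jf(t_0)\|_{L^p(\TT)}+2^{-2j}\|P_jF\|_p,\qquad p\in[1,\infty].
\end{equation}
This follows from Duhamel's formula and the bound $\|e^{-t\partial^4}P_jf\|_{L^p(\TT)}\lesssim e^{-c2^{4j}t}\|P_jf\|_{L^p(\TT)}$, which is proved as for the heat semigroup \cite[Lemma 2.4]{BCD}.

\section{Approximate solutions}

Since \eqref{cKPZ} and \eqref{approx} are invariant under the addition of constants, we assume that $\langle h_0,1\rangle=0$. By Jensen's inequality, $\int e^{h_{0,N}}\le\int e^{f_0}$.

We extend $W$ to negative times and set $\cJ F(t)=-\int_{-\infty}^t\partial^2e^{-(t-s)\partial^4}F(s)\,ds$, so that $\cL\cJ F=-\partial^2F$. Suppressing the dependence on $N$, we define the stationary fields
\[
z_1(t)=\sigma\int_{-\infty}^te^{-(t-s)\partial^4}\partial P_{\le N}\,dW(s),\qquad z_2=\cJ(X_1^2),\qquad z_3=2\cJ(X_1X_2),
\]
where $X_n=\partial z_n$, and
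\[
\bar z=z_1+z_2+z_3,\qquad Y=\partial\bar z,\qquad\zeta=Y^2-X_1^2-2X_1X_2,\qquad Z(t)=-2\int_{-\infty}^te^{-(t-s)\partial^4}Y(s)\,ds .
\]
We abbreviate $Y_i=P_iY$ and $Z_i=P_iZ$. Then $\cL Z_i=-2Y_i$, and both vanish for $i>N+3$. In particular, all sums involving them are finite. The following bounds are proved in Appendix \ref{App}.

\begin{prop}\label{Prop_noise}
Let $T<\infty$ and $I=[-1,T]$. There are $\alpha>0$, random variables $R_N\ge1$ with $\sup_N\EE R_N<\infty$, and functions $\gamma_i$, $\zeta^\sharp$, continuous in time and trigonometric polynomials in space, such that the following holds.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} We have $\|Y_i\|_\infty+2^{4i}\|Z_i\|_\infty\le R_N2^{\kappa i}$ and $\|\bar z\|_{C^\alpha(I\times\TT)}+\|z_2+z_3\|_{1-\delta,\infty}\le R_N$.
\item\label{N2} If $|i-j|\le3$ and $l,m\ge0$, then $\|P_{\le l}(Y_i\,P_j\partial^3Z_m)\|_\infty\le R_N2^{(l-i)/2+2\delta i}$.
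\item\label{N3} For $t\ge0$, the function $\zeta-2\sum_i\gamma_iY_i-\zeta^\sharp$ is constant in space. The spectrum of $\gamma_i$ lies in $\{|k|\le2^{i-3}\}$, $\gamma_i$ is Lipschitz in time with $\gamma_i(-1)=0$, and
\[
\|\zeta^\sharp\|_{-3\delta,\infty}+\|\gamma_i\|_\infty+2^{-\kappa i}\|\partial\gamma_i\|_\infty+2^{-(3+\kappa)i}\|\partial_t\gamma_i\|_\infty\,\le\,R_N .
\]
\item\label{N4} For every trigonometric polynomial $\vp$ and $t\in[0,T]$,
\[
\lim_{n\to\infty}\sup_N\sum_{\max(i,j)>n}\EE\Bigl|\int_0^t\langle Y_iY_j,\partial^2\vp\rangle\,ds\Bigr|=0 .
\]
\end{enumerate}
\end{prop}

In this section we write $h=h_N$ and $\eps=\eps_N$. The function $u=h-\bar z$ has spatial mean zero, and \eqref{approx} is equivalent to
\begin{equation}\label{ueq}
\cL u\,=\,-\partial^2\bigl(u_x^2+2Yu_x+\zeta\bigr)+\eps\,\partial(h_x^5),\qquad h_x=u_x+Y .
\end{equation}

\begin{lemma}\label{Lem_approx}
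For every $N$ and $\eps\in(0,1]$, equation \eqref{approx} has a unique global adapted solution which is smooth in space. There is $\bar\eps_N\in(0,2^{-6N}]$ such that for all $\eps\le\bar\eps_N$
\begin{equation}\label{epssmall}
\PP\Bigl(\eps\int_0^N\!\!\int_\TT|h_x|^5\,dx\,dt>2^{-N}\Bigr)\le2^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{ueq} is semilinear with coefficients which are smooth in space. Picard iteration yields a unique adapted local solution, which exists as long as its Sobolev norms stay finite. We test with $u$ and use $\int u_{xx}u_x^2=0$ as well as $u_xh_x^5\ge\frac12h_x^6-CY^6$. By Gronwall's lemma,
\begin{equation}\label{crude}
\sup_{t\le T}\|u(t)\|_{L^2(\TT)}^2+\|u_{xx}\|_2^2+\eps\|h_x\|_6^6\,\le\,C_{N,T},
\end{equation}
with a finite random constant which does not depend on $\eps$. Testing with $-u_{xx}$ gives
\[
\frac{d}{dt}\int u_x^2+\int u_{xxx}^2+5\eps\int h_x^4h_{xx}^2\,\le\,8\int h_x^2h_{xx}^2+C_{N,T}\Bigl(1+\eps\int h_x^4\Bigr).
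\]
Since $8h_x^2\le\eps h_x^4+16/\eps$, we deduce from \eqref{crude} that $u\in L^\infty_tH^1\cap L^2_tH^3$, and hence $h_x\in L^8_tL^\infty_x$. The inequality $\|h_x^n\|_{H^s}\lesssim\|h_x\|_{L^\infty}^{n-1}\|h_x\|_{H^s}$ for $n=2,5$ and Gronwall's lemma now bound all higher norms. Finally, \eqref{crude} gives $\eps\|h_x\|_5^5\lesssim_T\eps^{1/6}C_{N,T}^{5/6}$, which implies \eqref{epssmall} for small $\eps$.
\end{proof}

For the rest of this section we fix $T,R\ge1$, $N\ge T$, $\eps\le\bar\eps_N$ and a realization in the event
\begin{equation}\label{event}
\Omega_{N,R}=\Bigl\{R_N\le R,\ \ \eps\int_0^T\!\!\int_\TT|h_x|^5\,dx\,dt\le2^{-N}\Bigr\}.
\end{equation}
Implicit constants may depend on $R$, $T$ and $f_0$. They never depend on $N$, $\eps$, the realization, or dyadic indices. They are also independent of the parameter $J$ below, until it is fixed.

\subsection{Linear estimates}\label{SS_linear}
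We call a sequence of functions $(C_i)_{i\ge J}$ on $I\times\TT$ \emph{$(a,p,A)$-admissible} if the spectrum of $C_i$ lies in $\{|k|\le2^{i-3}\}$ and
\[
\|C_i\|_p\le A2^{ai},\qquad\|\partial C_i\|_p\le A2^{(\kappa+a)i}.
\]
The spectra of $C_iY_i$ and $C_iZ_i$ then lie in $\{2^{i-2}<|k|<2^{i+2}\}$. We will use the identity
\begin{equation}\label{Leibniz}
\cL\,\partial^2(CZ_i)=-\partial^2\bigl(2CY_i-\Theta_i[C]\bigr),\qquad\Theta_i[C]=Z_i\,\partial_tC+\sum_{n=1}^4\binom4n\partial^nC\,\partial^{4-n}Z_i .
\end{equation}

\begin{lemma}\label{Lem_res}
Let $p\in[1,\infty]$, $a\in[0,0.23]$ and $f=f^\sharp+\sum_{m\ge J}\partial^2(C_mZ_m)$, where $(C_m)$ is $(a,p,A)$-admissible and $\|f^\sharp\|_{1.51,p}\le A$. Then for $|i-j|\le3$ and $l\ge0$
\[
\|P_{\le l}(Y_i\,P_jf_x)\|_p\,\lesssim\,A\bigl(2^{-i/200}+2^{(l-i)/2+(a+2\delta)i}\bigr).
\]
\end{lemma}

\begin{proof}
The contribution of $f^\sharp$ is bounded by a multiple of $A2^{(\kappa-0.51)i}$. In the sum only $|m-j|\le2$ contributes. Writing $P_j\partial^3$ as a convolution, we obtain
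\[
\|P_j\partial^3(C_mZ_m)-C_mP_j\partial^3Z_m\|_p\lesssim2^{2j}\|\partial C_m\|_p\|Z_m\|_\infty\lesssim A2^{(2\kappa+a-2)i}.
\]
After multiplication by $Y_i$, this is of order $A2^{-i/4}$.

It remains to estimate $P_{\le l}(C_mV)$ with $V=Y_iP_j\partial^3Z_m$. By comparing spectra,
\[
P_{\le l}(C_mV)=P_{\le l}\Bigl(P_{\le l}C_m\,P_{\le l+2}V+\sum_{n>l}P_nC_m\,P_{\le n+2}V\Bigr).
\]
We have $\|P_nC_m\|_p\lesssim A2^{ai}\min(1,2^{\kappa i-n})$. Hence \ref{N2} bounds the $L^p$-norm of this expression by a multiple of $A2^{(a+2\delta-1/2)i}(2^{l/2}+2^{\kappa i/2})$. The claim follows because $a+2\delta-\frac12+\frac\kappa2\le-0.0175$.
\end{proof}

\begin{lemma}\label{Lem_lin}
There is $J_0\ge20$, depending only on $R$ and $T$, such that the following holds for $J\ge J_0$, $p\in\{1,\infty\}$, $a\in[\delta,0.23]$ and $t_0\in\{-1,0\}$. Let $f$ be a spatially smooth solution with mean zero of
\begin{equation}\label{lineq}
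\cL f=-\partial^2\Bigl(2\sum_{i\ge J}Y_i(f_x+c_i)+F\Bigr)
\end{equation}
on $[t_0,T]$, where $F$ is continuous in time and smooth in space, and the $c_i$ are Lipschitz in time. Set
\begin{equation}\label{sharp}
C_i=c_i+P_{\le i-4}f_x,\qquad f^\sharp=f-\sum_{i\ge J}\partial^2(C_iZ_i).
\end{equation}
Assume that $(c_i)$ is $(a,p,A)$-admissible and that for all $i\ge J$ and $j\ge0$
\[
\|\partial_tc_i\|_p\le A2^{(3+\kappa+a)i},\qquad\|F\|_{-a-3\delta,p}\le A,\qquad\|P_jf^\sharp(t_0)\|_{L^p(\TT)}\le A2^{(4/p-2)j}.
\]
Then $\|f\|_{2-\kappa-a,p}+\|f^\sharp\|_{2-a-3\delta,p}\lesssim A$.
\end{lemma}

\begin{proof}
The quantities $\cN=\|f\|_{2-\kappa-a,p}+\|\partial_tf\|_{-2-\kappa-a,p}$ and $\cN^\sharp=\|f^\sharp\|_{2-a-3\delta,p}$ are finite. We set $B=A+\cN+\cN^\sharp$. Since $2-\kappa-a>1$, we have for $i\ge J$
\begin{equation}\label{Cbounds}
\|C_i\|_p\lesssim(A+2^{-aJ}\cN)2^{ai},\qquad\|\partial C_i\|_p+2^{-3i}\|\partial_tC_i\|_p\lesssim B2^{(\kappa+a)i}.
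\end{equation}
With $\Pi=2\sum_{i\ge J}Y_iP_{>i-4}f_x$, equation \eqref{lineq} and identity \eqref{Leibniz} give
\begin{equation}\label{twoeq}
\cL f=-\partial^2\Bigl(2\sum_{i\ge J}C_iY_i+\Pi+F\Bigr),\qquad\cL f^\sharp=-\partial^2\Bigl(\sum_{i\ge J}\Theta_i[C_i]+\Pi+F\Bigr).
\end{equation}

The function $\Theta_i[C_i]$ has its spectrum at frequencies comparable to $2^i$, and $\|\Theta_i[C_i]\|_p\lesssim B2^{(a+2\delta)i}$ by \eqref{Cbounds} and \ref{N1}. We expand $\Pi$ into the products $Y_iP_jf_x$ with $j\ge i-3$. For fixed $j$, the sum over $J\le i\le j-4$ has its spectrum at frequencies comparable to $2^j$, and its norm is $\lesssim2^{\kappa j}2^{(\kappa+a-1)j}\cN=2^{(a+2\delta)j}\cN$. The products with $|i-j|\le3$ contribute to $P_l\Pi$ only if $i\ge l-5$. By Lemma \ref{Lem_res}, their total contribution is bounded by a multiple of
\[
B\sum_{i\ge\max(J,l-5)}\bigl(2^{-i/200}+2^{(l-i)/2+(a+2\delta)i}\bigr)\,\lesssim\,B\,2^{-\delta J}2^{(a+3\delta)l}.
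\]
Altogether,
\[
\|\Pi\|_{-a-3\delta,p}+\Bigl\|\sum_{i\ge J}\Theta_i[C_i]\Bigr\|_{-a-3\delta,p}\lesssim2^{-\delta J}B,
\]
and \eqref{maxreg} yields $\cN^\sharp\lesssim A+2^{-\delta J}B$.

By \eqref{sharp} and the first bound in \eqref{Cbounds}, we have $\|f\|_{2-\kappa-a,p}\lesssim\cN^\sharp+A+2^{-aJ}\cN$. The first equation in \eqref{twoeq} then gives $\|\partial_tf\|_{-2-\kappa-a,p}\lesssim A+2^{-\delta J}B$. Thus $B\lesssim A+2^{-\delta J}B$, and the claim follows for large $J$.
\end{proof}

\subsection{The entropy estimate}\label{SS_entropy}
We first define the truncated gradient of a continuous function $v$ on $[0,T]\times\TT$. For $m\in\NN$ let $M=2^m$ and $K(s)=\frac M\pi\operatorname{sech}(Ms)$. Then $\int_\RR K=1$, $|K'|\le MK$ and $|K^{(n)}|\lesssim_nM^nK$. We set
\begin{equation}\label{defb}
\bar U=K*e^v,\qquad\beta=\frac{\partial\bar U}{\bar U},\qquad\partial_tb^\circ=M^4(\beta-b^\circ),\quad b^\circ(0)=0,\qquad b_m=P_{\le m}b^\circ,
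\end{equation}
and extend $b_m$ by zero to $t\le0$. Whatever $v$ is, we have $|\beta|\le M$ and $|b^\circ|\le M$. Therefore
\begin{equation}\label{bsup}
\|\partial^nb_m\|_\infty\lesssim_nM^{n+1},\qquad\|\partial^n\partial_tb_m\|_\infty\lesssim_nM^{n+5}.
\end{equation}

Let $J\ge J_0$. For $i,j\ge J$ we define $i^+=\lfloor0.51\,i\rfloor$, $i^-=\lfloor0.23\,i\rfloor$ and
\[
d_j=b_{j^+}-b_{j^-},\qquad r_j=\partial^3(d_jZ_j),\qquad c_i=\gamma_i+b_{i^-}+\sum_{J\le j\le0.7i}r_j .
\]
The corrector is $y=y_1+y_2$, where
\begin{equation}\label{defy}
y_1=\sum_{j\ge J}\partial^2(d_jZ_j),\qquad\cL y_2=-\partial^2\Bigl(2\sum_{i\ge J}Y_i(\partial y_2+c_i)+\zeta^\sharp\Bigr),\quad y_2(-1)=0 .
\end{equation}

\begin{lemma}\label{Lem_corr}
There is a solution $y$ of \eqref{defy} for which the $b_m$ are built from $v=u-y$. It satisfies
\begin{equation}\label{ybounds}
\|y\|_\infty+\|\partial y_2\|_\infty\lesssim1,\qquad\|r_j\|_\infty\lesssim2^{0.011j}.
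\end{equation}
On $[0,T]$, the function $v$ solves
\begin{equation}\label{veq}
\partial_tv=-\partial^2\bigl(v_{xx}+v_x^2+\rho\bigr)+\eps\,\partial(h_x^5),
\end{equation}
where $\|h_x-v_x\|_\infty\lesssim2^N$ and
\begin{equation}\label{rho}
\rho=2v_xy_x+y_x^2+2\sum_{i<J}Y_i(u_x+\gamma_i)+2\sum_{i\ge J}Y_i\Bigl(v_x-b_{i^+}+\sum_{j\ge J,\,j>0.7i}r_j\Bigr)+\sum_{j\ge J}\Theta_j[d_j].
\end{equation}
\end{lemma}

\begin{proof}
Given $y\in C([0,T]\times\TT)$, build the $b_m$ from $u-y$ and let $\Phi(y)=y_1+y_2$ be given by \eqref{defy}. The derivative of $\beta$ with respect to $v$ in a direction $\phi$ is bounded by $2M\|\phi\|_{L^\infty}$. Only finitely many $b_m$ enter, and \eqref{defy} is affine in them and causal in time. Hence
\[
\|(\Phi(y)-\Phi(\tilde y))(t)\|_{L^\infty(\TT)}\le C\int_0^t\|(y-\tilde y)(s)\|_{L^\infty(\TT)}\,ds
\]
with a constant which may depend on $N$. Picard iteration provides a fixed point. It is smooth in space and continuously differentiable in time on $[0,T]$.

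By \ref{N1} we have $\|\partial_tZ_j\|_\infty\lesssim2^{\kappa j}$. Together with \eqref{bsup}, this gives $\|y_1\|_\infty\lesssim1$ and
\[
\|r_j\|_\infty+2^{-j}\|\partial r_j\|_\infty+2^{-4j}\|\partial_tr_j\|_\infty\lesssim2^{0.011j}.
\]
Since $0.7\cdot1.011<\kappa+0.23$ and $0.7\cdot4.011<3$, the $c_i$ satisfy the assumptions of Lemma \ref{Lem_lin} with $p=\infty$, $a=0.23$ and $A\lesssim1$. Here we also used \eqref{bsup} and \ref{N3}. As $c_i(-1)=0$, we have $y_2^\sharp(-1)=0$. Thus $\|y_2\|_{1.269,\infty}\lesssim1$, which proves \eqref{ybounds}. The bound on $h_x-v_x=Y+y_x$ follows because $Y_j=r_j=0$ for $j>N+3$.

Finally, \eqref{Leibniz} shows that $\cL y_1=-\partial^2\sum_{j\ge J}(2d_jY_j-\Theta_j[d_j])$. We subtract this and the equation for $y_2$ from \eqref{ueq}, insert \ref{N3}, and use $u_x=v_x+\sum_jr_j+\partial y_2$. The result is \eqref{veq}.
\end{proof}

We now set $U=e^v$ and introduce
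\[
\cE(t)=\int_\TT U\,dx,\qquad\cD(t)=\int_\TT U(v_{xx}^2+v_x^4)\,dx,\qquad G=U\bigl(1+v_{xx}^2+v_x^4+\eps v_x^6+\rho^2\bigr).
\]
For fixed $t\in[0,T]$ we write
\[
\cP=\cP(t)=\cE(0)+\int_0^t\!\!\int_\TT G\,dx\,ds,\qquad[f]_q=\Bigl(\int_0^t\!\!\int_\TT U|f|^q\,dx\,ds\Bigr)^{1/q}.
\]
The next lemma shows that $b_m$ approximates $v_x$ in the weighted norm as well as a linear mollification would in an unweighted one.

\begin{lemma}\label{Lem_weighted}
For $m\le N+3$ and $M=2^m$ we have
\[
[v_x-b_m]_2\lesssim M^{-1}\cP^{1/2},\qquad[\partial^nb_m]_2\lesssim M^{n-1}\cP^{1/2},\quad1\le n\le4 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Translations.} In this step the time is fixed and $\|\cdot\|$ is the norm of $L^2(\TT)$. Let $w=U^{1/2}$, $\tau_sf=f(\cdot-s)$ and $\Delta_s=U^{1/4}-\tau_sU^{1/4}$. Then $\|\Delta_s\|_{L^4(\TT)}\le|s|\cD^{1/4}$ and $w\le2\tau_sw+2\Delta_s^2$. For any $f$ with $|f|\le2M$, this implies
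\begin{equation}\label{shift}
\|w\,\tau_sf\|\lesssim\|wf\|+Ms^2\cD^{1/2},\qquad\|wf\|^2\lesssim\int\bar Uf^2\,dx+M^{-2}\cD .
\end{equation}
For the second bound we averaged over $s$ with the weight $K(s)$.

Let $q=\max(-M,\min(v_x,M))$. Then $\|w(v_x-q)\|\le M^{-1}\cD^{1/2}$ and $\|\partial(wq)\|\lesssim\cD^{1/2}$. We write
\[
w(q-\tau_sq)=wq-\tau_s(wq)-(w-\tau_sw)\,\tau_sq
\]
and note that $|w-\tau_sw|\,|\tau_sq|\le2|\Delta_s|\,\tau_s(U^{1/4}|v_x|)+M\Delta_s^2$. H\"older's inequality gives
\begin{equation}\label{qshift}
\|w(q-\tau_sq)\|\lesssim(|s|+Ms^2)\cD^{1/2}.
\end{equation}
We have $\bar U(\beta-q)=\int K(s)\,\tau_sU\,(\tau_sv_x-q)\,ds$. By the Cauchy--Schwarz inequality and \eqref{qshift},
\begin{equation}\label{betaq}
\int\bar U(\beta-q)^2\,dx\le\int_\RR K(s)\,\|w(v_x-\tau_{-s}q)\|^2\,ds\lesssim M^{-2}\cD .
\end{equation}

\emph{Step 2: Relaxation in time.} Let $Q=v_{xx}+v_x^2$, so that $U_{xx}=UQ$. We insert \eqref{veq} into $\partial^n\partial_t\bar U=K^{(n)}*(U\partial_tv)$ and integrate by parts. For $n=0,1$ we obtain
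\[
|\partial^n\partial_t\bar U|\lesssim M^nK*\Bigl(U\bigl(M^2+M|v_x|+|Q|\bigr)|Q+\rho|+\eps U(M+|v_x|)|h_x|^5\Bigr).
\]
Since $\eps\le2^{-6N}$, we have $\eps(M+|v_x|)|h_x|^5\lesssim1+\eps v_x^6$. Using also $M|v_x|\le M^2+v_x^2$, we find
\[
|\partial^n\partial_t\bar U|\lesssim M^n\Bigl(M^2\bar U^{1/2}(K*G)^{1/2}+K*G\Bigr).
\]
Let $\theta=b^\circ-\beta$. We have $|\theta|\le2M$ and $\bar U\partial_t\beta=\partial\partial_t\bar U-\beta\,\partial_t\bar U$. Hence \eqref{defb} and Young's inequality yield
\[
\partial_t(\bar U\theta^2)\le-2M^4\bar U\theta^2+C|\theta|\bigl(M|\partial_t\bar U|+|\partial\partial_t\bar U|\bigr)\le-M^4\bar U\theta^2+CM^2K*G .
\]
Integrating over $[0,t]\times\TT$ gives $\iint\bar U\theta^2\lesssim M^{-2}\cP$. Together with \eqref{betaq} and the second bound in \eqref{shift}, this shows that
\begin{equation}\label{bq}
[b^\circ-q]_2\lesssim M^{-1}\cP^{1/2}.
\end{equation}

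\emph{Step 3: Conclusion.} The operator $P_{\le m}$ is the convolution over $\RR$ with $K_M=MK_1(M\cdot)$, where $K_1$ is a Schwartz function of integral one. Therefore
\[
\partial^nb_m-\mathbf 1_{n=0}\,q=\int_\RR K_M^{(n)}(s)\bigl(\tau_s(b^\circ-q)+(\tau_sq-q)\bigr)\,ds .
\]
By \eqref{shift}, \eqref{qshift} and \eqref{bq}, the $[\,\cdot\,]_2$-norm of the right-hand side is $\lesssim M^{n-1}\cP^{1/2}$. It remains to recall that $[v_x-q]_2\le M^{-1}\cP^{1/2}$.
\end{proof}

\begin{prop}\label{Prop_entropy}
We have
\[
\sup_{t\le T}\int_\TT\bigl(e^{u}+|u|\bigr)\,dx+\int_0^T\!\!\int_\TT e^uu_x^4\,dx\,dt\,\lesssim\,1 .
\]
\end{prop}

\begin{proof}
We first estimate $\rho$. Lemma \ref{Lem_weighted} gives $[d_j]_2\lesssim2^{-0.23j}\cP^{1/2}$ and $[\partial^nd_j]_2\lesssim2^{0.51(n-1)j}\cP^{1/2}$ for $1\le n\le4$. By \eqref{bsup}, we also have $\|Z_j\partial_td_j\|_\infty\lesssim2^{-0.9j}$. The Leibniz rule and \ref{N1} therefore yield
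\[
[r_j]_2\lesssim2^{-0.729j}\cP^{1/2},\qquad\bigl[\Theta_j[d_j]\bigr]_2\lesssim2^{-0.499j}\cP^{1/2}.
\]
Moreover, $[r_j]_4^4\le\|r_j\|_\infty^2[r_j]_2^2$. Summing over $j\ge J$, we get
\begin{equation}\label{y1}
[\partial y_1]_2\lesssim2^{-0.729J}\cP^{1/2},\qquad[\partial y_1]_4\lesssim2^{-J/3}\cP^{1/4}.
\end{equation}
Since $\partial y_2$ is bounded and $[v_x]_4\le\cP^{1/4}$, the first three terms in \eqref{rho} have $[\,\cdot\,]_2$-norm
\[
\lesssim\bigl(2^{-J/3}+2^{(\kappa-0.729)J}\bigr)\cP^{1/2}+2^{\kappa J}\bigl[1+|v_x|\bigr]_2 .
\]
The norm of the fourth term is bounded by a multiple of
\[
\sum_{i\ge J}2^{\kappa i}\bigl(2^{-0.51i}+2^{-0.7\cdot0.729\,i}\bigr)\cP^{1/2}\lesssim2^{-J/200}\cP^{1/2},
\]
because $0.7\cdot0.729>0.51$. Using $[v_x]_2^2\le[1]_2\,\cP^{1/2}$, we arrive at
\begin{equation}\label{rhobound}
[\rho]_2^2\lesssim2^{-J/100}\cP+2^{2J}\bigl([1]_2^2+[1]_2\,\cP^{1/2}\bigr),\qquad[1]_2^2=\int_0^t\cE\,ds .
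\end{equation}

Next, we test \eqref{veq} with $U$ and obtain
\[
\frac{d}{dt}\cE=-\int UQ^2-\int UQ\rho-\eps\int Uv_xh_x^5 .
\]
Since $\int Uv_x^2v_{xx}=-\frac13\int Uv_x^4$, we have $\int UQ^2\ge\frac13\cD$. Moreover, $\eps v_xh_x^5\ge\frac\eps2v_x^6-C$ by Lemma \ref{Lem_corr}. Consequently,
\[
\cE(t)+\cP(t)\lesssim\cE(0)+\int_0^t\cE\,ds+[\rho]_2^2 .
\]
We insert \eqref{rhobound} and fix $J$ so large that the term $2^{-J/100}\cP$ is absorbed. This choice depends only on $R$ and $T$. Young's inequality and Gronwall's lemma then give $\sup_t\cE(t)+\cP(T)\lesssim\cE(0)$.

As $\bar z$ and $y$ are bounded, we have $\cE(0)\lesssim\int e^{f_0}$ and $e^u\lesssim U$. The bound on $\iint e^uu_x^4$ follows from \eqref{y1} and \eqref{ybounds}. Finally, the conservation of mass gives $\int|u|=2\int u_+\le2\int e^u$.
\end{proof}

\subsection{Spatial regularity}\label{SS_spatial}
From now on $I=[0,T]$ and $J=J_0$. We set
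\[
\cG=\int_0^T\!\!\int_\TT(1+|u|)u_x^2\,dx\,dt,\qquad\Gamma=1+\|u_x\|_2 .
\]

\begin{lemma}\label{Lem_L1}
We have $\|u\|_{2-\kappa-\delta,1}\lesssim\Gamma^2$. For $|i-j|\le3$ and $l\le0.52\,i+1$,
\begin{equation}\label{res54}
\|P_{\le l}(Y_i\,P_ju_x)\|_{5/4}\lesssim2^{-i/200}\,\Gamma^{8/5}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ueq} and \ref{N3}, the function $u$ solves \eqref{lineq} with $c_i=\gamma_i$ and
\[
F=u_x^2+2\sum_{i<J}Y_i(u_x+\gamma_i)+\zeta^\sharp-\eps\,\partial^{-1}\Bigl(h_x^5-\int h_x^5\,dx\Bigr).
\]
By \eqref{event}, we have $\|F\|_{-4\delta,1}\lesssim\Gamma^2$. Define $C_i$ and $u^\sharp$ by \eqref{sharp}. Since $\|u(0)\|_{L^1(\TT)}\lesssim1$, we have $\|C_i(0)\|_{L^1(\TT)}\lesssim2^i$, and thus $\|P_ju^\sharp(0)\|_{L^1(\TT)}\lesssim1$. Lemma \ref{Lem_lin} with $p=1$ and $a=\delta$ yields
\[
\|u\|_{2-\kappa-\delta,1}+\|u^\sharp\|_{2-4\delta,1}\lesssim\Gamma^2 .
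\]
On the other hand, $\|C_i\|_2\lesssim\Gamma$, and hence $\|u\|_{1,2}+\|u^\sharp\|_{1,2}\lesssim\Gamma$. We interpolate by means of $\|f\|_{5/4}\le\|f\|_1^{3/5}\|f\|_2^{2/5}$ and obtain
\[
\|u\|_{1.29,5/4}+\|u^\sharp\|_{1.59,5/4}\lesssim\Gamma^{8/5}.
\]
In particular, $\|\partial C_i\|_{5/4}\lesssim2^{0.71i}\Gamma^{8/5}$. Thus Lemma \ref{Lem_res} applies with $p=\frac54$, $a=0.23$ and $A\lesssim\Gamma^{8/5}$. It gives \eqref{res54}, because $(l-i)/2+(a+2\delta)i\le\frac12-0.008\,i$.
\end{proof}

\begin{prop}\label{Prop_G}
We have $\cG\lesssim1$. Moreover, for $\lambda\ge2$ and $n\ge1$,
\begin{equation}\label{UI}
\|u_x\mathbf 1_{|u_x|>\lambda}\|_2^2\lesssim(\log\lambda)^{-1},\qquad\|P_{>n}u_x\|_2^2\lesssim n^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
At each time $u$ has a zero, so that $\|u\|_{L^\infty(\TT)}^4\le4\int|u|\int|u|u_x^2$. With the $L^1$-bound from Proposition \ref{Prop_entropy}, this gives
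\begin{equation}\label{L5}
\|u\|_5^5\lesssim\cG .
\end{equation}
Let $H=(-\partial^2)^{-1}u$, which satisfies $\|H_x\|_\infty\lesssim1$. Testing \eqref{ueq} with $H$, we obtain
\[
\frac12\int H_x^2\,dx\Big|_0^T+\cG=\iint\bigl(2u_+u_x^2+u\zeta-\eps H_xh_x^5\bigr)+2\sum_i\iint uu_xY_i .
\]
The first integral on the right is $\lesssim\Gamma$. This follows from Proposition \ref{Prop_entropy}, from \eqref{event}, and from the fact that $\zeta$ is bounded in $L^\infty_tH^{-1}$ up to spatial constants, by \ref{N1} and \ref{N3}.

For $i\ge20$ and $l=\lfloor0.52\,i\rfloor$, a comparison of spectra shows that
\[
\iint uu_xY_i=\iint(P_{>l}u)\,u_xY_i+\sum_{|j-i|\le2}\iint P_{\le l}u\;P_{\le l+1}(Y_iP_ju_x).
\]
By \ref{N1}, \eqref{res54} and \eqref{L5}, the modulus of this expression is
\[
\lesssim2^{(\kappa-0.52)i}\Gamma^2+2^{-i/200}\cG^{1/5}\Gamma^{8/5}\lesssim2^{-i/200}(1+\cG).
\]
For every $i$ it is also $\lesssim2^{\kappa i}\|u\|_2\Gamma\lesssim2^{\kappa i}(1+\cG)^{7/10}$. Splitting the sum at an index $L\ge20$, we conclude that
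\[
\cG\lesssim2^{-L/200}(1+\cG)+2^{\kappa L}(1+\cG)^{7/10}.
\]
For $L$ large, this proves $\cG\lesssim1$.

Distinguishing whether $u<-\log\lambda$ or not, we find
\[
\|u_x\mathbf 1_{|u_x|>\lambda}\|_2^2\le\frac{\cG}{\log\lambda}+\frac1\lambda\iint e^uu_x^4,
\]
which is the first bound in \eqref{UI}. By Lemma \ref{Lem_L1}, we have $\|P_{>n}^2u_x\|_1\lesssim2^{-n/3}$. Therefore
\[
\|P_{>n}u_x\|_2^2=\iint u_x\,P_{>n}^2u_x\lesssim\lambda2^{-n/3}+(\log\lambda)^{-1/2},
\]
and we choose $\lambda=2^{1+n/4}$.
\end{proof}

\subsection{Temporal regularity}

\begin{lemma}\label{Lem_time}
For every trigonometric polynomial $\vp$ there is a function $\varpi$ with $\varpi(0+)=0$, depending only on $\vp$, $R$, $T$ and $f_0$, such that
\[
|\langle h(t)-h(s),\vp\rangle|\le\varpi(|t-s|)+2^{-N}\|\partial\vp\|_{L^\infty(\TT)},\qquad s,t\in[0,T].
\]
\end{lemma}

\begin{proof}
The function $\bar z$ is H\"older continuous by \ref{N1}. For $u$ we use \eqref{ueq}. The terms $\langle u,\partial^4\vp\rangle$ and $\langle\zeta,\partial^2\vp\rangle$ are bounded in time. The term $\langle u_x^2,\partial^2\vp\rangle$ is uniformly integrable in time by \eqref{UI}. The term $\langle Yu_x,\partial^2\vp\rangle$ is bounded in $L^{5/4}(0,T)$: we apply \eqref{res54} to $Y_i$ for all $i$ above a threshold depending on $\vp$, and $\Gamma\lesssim1$ to the finitely many others. The regularizing term is controlled by \eqref{event}.
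\end{proof}

\section{Limiting procedure}

We fix any sequence $\eps_N\in(0,\bar\eps_N]$ and restore the index $N$. By Proposition \ref{Prop_noise} and Lemma \ref{Lem_approx}, for every $T$ we have
\begin{equation}\label{goodevent}
\lim_{R\to\infty}\limsup_{N\to\infty}\PP\bigl(\Omega\setminus\Omega_{N,R}\bigr)=0 .
\end{equation}

\subsection{Tightness properties}

\begin{lemma}\label{Lem_tight}
The laws of $(h_N,W)$ are tight on $C([0,\infty);H^{-1}(\TT))^2$.
\end{lemma}

\begin{proof}
It suffices to consider $h_N$ on a bounded interval $[0,T]$. On $\Omega_{N,R}$, the norm $\sup_{t\le T}\|h_N(t)\|_{L^1(\TT)}$ is bounded independently of $N$, by Proposition \ref{Prop_entropy} and \ref{N1}. Hence the Fourier coefficients of $h_N$ are bounded, and the modes $|k|>k_0$ contribute at most $Ck_0^{-1/2}$ to its $H^{-1}$-norm. By Lemma \ref{Lem_time} and \eqref{goodevent}, each Fourier coefficient is asymptotically equicontinuous in probability. The claim follows from the Arzel\`a--Ascoli criterion for tightness.
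\end{proof}

\begin{lemma}\label{Lem_tail}
For every trigonometric polynomial $\vp$, $t\ge0$ and $\eta>0$,
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\PP\Bigl(\Bigl|\int_0^t\bigl\langle(\partial h_N)^2-(\partial P_{\le n}h_N)^2,\partial^2\vp\bigr\rangle\,ds\Bigr|>\eta\Bigr)=0 .
\]
\end{lemma}

\begin{proof}
Let $T\ge t$. The integral equals
\[
\sum_{\max(i,j)>n}\int_0^t\bigl\langle(Y_i+P_iu_x)(Y_j+P_ju_x),\partial^2\vp\bigr\rangle\,ds .
\]
If $n$ is large in terms of $\vp$, only indices with $|i-j|\le2$ contribute. The terms $Y_iY_j$ are covered by \ref{N4}. On $\Omega_{N,R}$, the mixed terms sum to $O(2^{-n/200})$ by \eqref{res54}. The remaining terms sum to at most $C\|P_{>n-4}u_x\|_2^2\lesssim n^{-1/2}$ by \eqref{UI}. We conclude with \eqref{goodevent}.
\end{proof}

\subsection{Convergence to a solution and a-priori estimates}

\begin{proof}[Proof of Theorem \ref{thm_main_dummy}]
\end{proof}

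\end{document}
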